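\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{Theo*}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}

\title[Preprojective cuts from central elements]{$2$-representation infinite algebras from subgroups of $\SL_3$: cuts and central elements}
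\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G \leq \SL_3(\C)$ be a finite group acting on $R = \C[x_1,x_2,x_3]$. We show that $R \ast G$ admits a $3$-preprojective cut if and only if some central element of $G$ does not have $1$ as an eigenvalue. The proof is short, computes no McKay quiver, and works in every dimension with a suitable condition on the eigenvalues. We deduce the classification of Dramburg and Dramburg--Gasanova for all types (A) -- (L). In type (B) the stated classification needs a correction: it fails for one infinite family of groups and for $\GL_2(\mathbb{F}_3)$, and the right condition is $|Z(G)| \geq 3$. We also show that allowing gradings other than cuts adds no further groups.
\end{abstract}

\maketitle

\section{Introduction}
For a finite group $G \leq \SL_n(\C)$ acting on $R = \C[x_1, \ldots, x_n]$, the skew-group algebra $R \ast G$ is $n$-Calabi-Yau. Thibault \cite{Thibault} asked when it is Morita equivalent to the preprojective algebra of an $(n-1)$-representation infinite algebra. One usually looks for such a structure in the form of a \emph{cut}, which is a suitable grading of the McKay quiver $Q_G$.

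For $n=3$, the existence of cuts was studied along the list of types (A) to (L) of finite subgroups \cite{YauYu}. Dramburg and Gasanova treated type (A) in \cite{DG1} and types (C) and (D) in \cite{DG3}. Dramburg \cite{Dramburg} treated type (B), by knitting the McKay quivers and folding them onto a torus, and types (E) to (L), by computing each quiver. In this article we replace all of these arguments by one criterion. Call a matrix \emph{strictly junior} if its eigenvalues are $e^{2\pi i a_1}, \ldots, e^{2 \pi i a_n}$ for positive real numbers $a_j$ with $a_1 + \cdots + a_n = 1$.

\begin{Theo*}[Theorem \ref{Theo: criterion}]
Let $G \leq \SL_n(\C)$ be finite, where $n \geq 2$. Then $R \ast G$ admits an $n$-preprojective cut if and only if $Z(G)$ contains a strictly junior element.
\end{Theo*}

Each direction takes a few lines. A central element acts on each irreducible representation by a scalar. This places the vertices of $Q_G$ on the unit circle, and we cut the arrows that wind past $1$. Conversely, a cut has an Euler derivation. Its coefficient at the identity of $G$ is a matrix $\xi$ of trace $1$, and $\exp(2\pi i \xi)$ is the required central element. In dimension $3$ it only remains to look at the center of each group.

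\begin{Theo*}[Theorem \ref{Theo: classification}]
Let $G \leq \SL_3(\C)$ be finite. Then $R \ast G$ admits a $3$-preprojective cut if and only if one of the following holds.
\begin{itemize}
    \item $G$ has type (A), is not conjugate into $\SL_2(\C)$, and $G \not\simeq C_2 \times C_2$.
    \item $G$ has type (B) and $|Z(G)| \geq 3$.
    \item $G$ has type (C) or (D) and $9$ divides $|G|$.
    \item $G$ has type (E), (F), (G), (J), (K) or (L).
\end{itemize}
Equivalently, $Q_G$ has no loops and $G \not\simeq C_2 \times C_2$.
\end{Theo*}

The description by loops is \cite[Theorem 6.1]{Dramburg}, and the list is \cite[Theorem 6.2]{Dramburg} except for its second item. There, the condition in type (B) is that the defining $2$-dimensional representation is not self-dual and that $G$ is not isomorphic to a subgroup of $\SL_2(\C)$. \emph{In that form the statement is false}: the semidihedral group of order $16$ satisfies the condition and has no cut (Example \ref{Exp: semidihedral}). We therefore prove the corrected statement. Proposition \ref{Pro: comparison} lists all counterexamples, and for every other group we obtain the statement of \cite{Dramburg} as it stands.

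The construction of the cut is that of Amiot, Iyama and Reiten \cite[Section 5]{AIR} for cyclic groups, see also \cite{DG1, DG2} for abelian groups. Our observation is that it only needs the element to be central. For abelian $G$, the eigenvalues of $|G|\xi$ are the \emph{type} of the cut introduced in \cite{DG1}, and in this case the criterion is a rephrasing of results of \cite{DG1, DG2}. It is noted in \cite{DG3} that the condition in types (C) and (D) amounts to $G \supseteq Z(\SL_3(\C))$. Taking the coefficient at the identity is familiar from the Hochschild cohomology of skew-group algebras \cite{Farinati}, and the idea of restricting a preprojective grading to the center $R^G$ appears in \cite{DS} and \cite{Dramburg}. We know of no earlier statement of the criterion for general $G$. No result on the existence or non-existence of cuts from these articles is used below.

\subsection{Outline}
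Section \ref{Sec: Preliminaries} recalls the superpotential of $R \ast G$ and the list of types. The criterion is proved in Section \ref{Sec: criterion} and evaluated for each type in Section \ref{Sec: types}, which settles the existence of cuts. Section \ref{Sec: general} is a supplement, showing that the criterion also governs arbitrary preprojective gradings. Section \ref{Sec: Classification} collects the results and derives the description by loops.

\section{Preliminaries}\label{Sec: Preliminaries}
The following conventions apply throughout.
\begin{enumerate}
    \item We fix $n \geq 2$, the vector space $V$ with basis $x_1, \ldots, x_n$, and a finite group $G \leq \SL(V)$. We put $R = \C[x_1, \ldots, x_n]$ and $\epsilon_m = e^{2 \pi i/m}$.
    \item Gradings are by nonnegative integers unless stated otherwise. A grading is \emph{locally finite} if its components are finite dimensional.
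    \item The \emph{Euler derivation} of a graded algebra multiplies each element of degree $d$ by $d$. A subspace is graded if and only if it is stable under this derivation. In particular, the center is graded.
\end{enumerate}

\subsection{Higher representation infinite algebras}
We write $(-)^\vee = \Hom_{\Gamma^{\mathrm{e}}}(-, \Gamma^{\mathrm{e}})$ for the bimodule dual over an algebra $\Gamma$.

\begin{Def}\label{Def: preprojective}
A graded algebra $\Gamma$ is \emph{bimodule $n$-Calabi-Yau of Gorenstein parameter $1$} if it has a bounded resolution $P_\bullet$ by finitely generated graded projective bimodules with $P_\bullet \simeq P_\bullet^\vee[n](-1)$. If the grading is also locally finite, we call it \emph{$n$-preprojective}.
\end{Def}

By \cite[Theorem 4.35]{HIO}, these graded algebras are precisely the preprojective algebras of the $(n-1)$-representation infinite algebras. We only work with the definition.

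\subsection{Skew-group algebras and cuts}
Let $T(V)$ be the tensor algebra. Put $T = T(V) \ast G$, and let $A = R \ast G$ be its quotient by the commutativity relations. The center of $A$ is $R^G$. The element
\[ \omega = \sum_{\pi \in S_n} \sgn(\pi)\, x_{\pi(1)} \otimes \cdots \otimes x_{\pi(n)} \in T \]
commutes with $G$, because $G \leq \SL(V)$. For each $\chi \in \Irr(G)$ choose a primitive idempotent $e_\chi \in \C G$ belonging to $\chi$, and let $e = \sum_\chi e_\chi$. Then $eTe = \C Q_G$ is the path algebra of the McKay quiver, whose arrows are bases of the spaces $e_\chi (V \otimes \C G) e_\psi$. The algebra
\[ B = eAe = \C Q_G/I \]
is Morita equivalent to $A$.

\begin{Def}
An \emph{$n$-preprojective cut} on $R \ast G$, or simply a \emph{cut}, is an $n$-preprojective grading on $B$ in which the vertices have degree $0$ and each arrow has degree $0$ or $1$.
\end{Def}

We use the following standard description of $B$. The first part is \cite[Theorems 3.2 and 6.2]{BSW}, and the second is \cite[Corollary 4.7]{Giovannini}.

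\begin{Theo}\label{Theo: BSW}
Let $K_0$ and $K_1$ be the spans of the vertices and of the arrows in $\C Q_G$, and put $K_p = \bigcap_{i+j = p-2} K_1^i (I \cap K_1^2) K_1^j$ for $p \geq 2$.
\begin{enumerate}
    \item The algebra $B$ is Koszul. Its Koszul bimodule resolution has terms $P_p = B \otimes_{K_0} K_p \otimes_{K_0} B$ for $0 \leq p \leq n$, and $K_n$ is spanned by the elements $e_\chi \omega$.
    \item If $Q_G$ is graded so that $e\omega$ is homogeneous of degree $1$, then $I$ is homogeneous and $B$ is bimodule $n$-Calabi-Yau of Gorenstein parameter $1$.
\end{enumerate}
\end{Theo}

The converse of the second part is also known, compare \cite[Proposition 3.14]{DG1}. We include the argument.

\begin{Lem}\label{Lem: degree of potential}
For every cut, $e\omega \in \C Q_G$ is homogeneous of degree $1$.
\end{Lem}

\begin{proof}
The ideal $I$ is homogeneous, so the Koszul resolution $P_\bullet$ is graded. By local finiteness, the arrows lie in the graded radical of $B$, so $P_\bullet$ and $P_\bullet^\vee$ are minimal complexes. Definition \ref{Def: preprojective} gives a graded homotopy equivalence between $P_\bullet$ and $P_\bullet^\vee[n](-1)$, which is an isomorphism by minimality. Thus $P_n \simeq P_0^\vee(-1)$ is generated in degree $1$, which means that $K_n$ lies in degree $1$.
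\end{proof}

\subsection{Finite subgroups of \texorpdfstring{$\SL_3$}{SL3}}\label{SSec: list}
For $n=3$, the types of \cite{YauYu} are as follows, with the convention of \cite{Dramburg} that they do not overlap.
\begin{itemize}
    \item In type (A), the group $G$ is abelian.
    \item In type (B), we have $V = \rho \oplus \det(\rho)^{-1}$ for an irreducible representation $\rho$ of dimension $2$.
    \item In types (C) and (D), the representation $V$ is irreducible and $G$ consists of monomial matrices in some basis.
    \item The remaining groups are called \emph{exceptional}. Types (E), (F) and (G) contain $\diag(1, \epsilon_3, \epsilon_3^2)$ and the cyclic permutation matrices. Types (H) and (I) are the simple groups $A_5$ and $\PSL_2(\mathbb{F}_7)$. Types (J), (K) and (L) contain $\epsilon_3 I_3$.
\end{itemize}

\section{Cuts and central elements}\label{Sec: criterion}
In the terminology of \cite{ItoReid}, the strictly junior elements of $G$ are the junior elements without eigenvalue $1$. We pass from such a central element to a cut, and then back.

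\subsection{From a central element to a cut}
An element $z \in Z(G)$ acts on each $\chi \in \Irr(G)$ by a scalar $e^{2 \pi i h_\chi}$ with $0 \leq h_\chi < 1$. We call $h_\chi$ the \emph{height} of the vertex $\chi$.

\begin{Pro}\label{Pro: construction}
Let $z \in Z(G)$ be strictly junior. Then no arrow joins two vertices of equal height. We obtain a cut by giving the arrows in $e_\chi T e_\psi$ degree $0$ if $h_\chi > h_\psi$, and degree $1$ if $h_\chi < h_\psi$.
\end{Pro}

\begin{proof}
Choose the basis so that $z(x_j) = e^{2 \pi i a_j} x_j$, where $0 < a_j < 1$ and $\sum_j a_j = 1$. This only rescales $\omega$. Since $G$ preserves the eigenspaces of $z$, we can grade $T$ by real \emph{weights}, giving $x_j$ weight $a_j$ and $G$ weight $0$.

Let $w \in e_\chi T e_\psi$ be nonzero of weight $a$. Then $z w z^{-1}$ equals both $e^{2 \pi i a} w$ and $e^{2 \pi i (h_\chi - h_\psi)} w$, so
\[ \deg(w) = a - h_\chi + h_\psi \]
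is an integer. It is additive on products, so it defines a $\mathbb{Z}$-grading on $\C Q_G$. If $w$ has path length one, then $0 < a < 1$. Hence either $\deg(w) = 0$ and $h_\chi > h_\psi$, or $\deg(w) = 1$ and $h_\chi < h_\psi$. This is the grading in the statement.

The element $e \omega = \sum_\chi e_\chi \omega e_\chi$ has weight $1$, and therefore degree $1$. The height is strictly monotone along arrows of degree $0$, so these form no oriented cycle and the grading is locally finite. By Theorem \ref{Theo: BSW}, it is a cut.
\end{proof}

\subsection{From a cut to a central element}
We extend endomorphisms of $V$ to derivations of $T(V)$ and of $R$.

\begin{Lem}\label{Lem: exponential}
Let $\xi \in \End(V)$ commute with $G$, and suppose that $\xi$ acts on $R^G$ as the Euler derivation of a locally finite grading. Then $\exp(2 \pi i \xi) \in Z(G)$, and the eigenvalues of $\xi$ are positive rational numbers.
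\end{Lem}

\begin{proof}
The eigenvalues of $\xi$ on $R^G$ are integers, so the automorphism $\exp(2 \pi i \xi)$ of $R$ fixes $R^G$ pointwise. By Galois theory it belongs to $G$. It is central because $\xi$ commutes with $G$.

Let $v \in V$ be an eigenvector of $\xi$ with eigenvalue $a$. Then $\prod_{g \in G} g(v)$ is a non-constant invariant of degree $|G|a$. The degree $0$ part of $R^G$ is a finite dimensional domain, so it equals $\C$. Hence $|G|a$ is a positive integer.
\end{proof}

\begin{Pro}\label{Pro: necessity}
If $R \ast G$ admits a cut, then $Z(G)$ contains a strictly junior element.
\end{Pro}

\begin{proof}
Matrix units in $\C G$ identify $T$ with an algebra of block matrices, whose $(\chi, \psi)$-block has size $\chi(1) \times \psi(1)$ and entries in $e_\chi \C Q_G e_\psi$. Grade $T$ entrywise by the cut. Then $G$ lies in degree $0$, the subspace $V \otimes \C G$ is graded, and $A$ is a locally finite graded quotient of $T$. Since $\omega$ commutes with $\C G$, it is a diagonal matrix with entries $e_\chi \omega$. So $\omega$ has degree $1$ by Lemma \ref{Lem: degree of potential}.

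Let $D$ be the Euler derivation, and let
\[ \tau \colon T \to T(V), \qquad \sum_{g \in G} w_g\, g \mapsto w_1, \]
be the coefficient at the identity. The map $\tau$ is a homomorphism of $T(V)$-bimodules, so the restriction $\xi$ of $\tau \circ D$ to $T(V)$ is a derivation. It maps $V$ to $V$. It commutes with $G$, because both $D$ and $\tau$ commute with conjugation by $G$. Since $\omega$ spans $\bigwedge^n V$, we get
\[ \tr(\xi|_V)\, \omega = \xi(\omega) = \tau(D \omega) = \omega, \]
so $\xi|_V$ has trace $1$.

The maps $D$, $\tau$ and $\xi$ descend modulo the commutativity relations. For $r \in R^G$, the element $D(r)$ is again central in $A$. Thus $D(r) \in R^G$, and $\xi(r) = \tau(Dr) = D(r)$. By Lemma \ref{Lem: exponential}, the element $\exp(2 \pi i \xi|_V)$ lies in $Z(G)$ and the eigenvalues of $\xi|_V$ are positive. They sum to $1$, so this element is strictly junior.
\end{proof}

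The two propositions together give the criterion.

\begin{Theo}\label{Theo: criterion}
The algebra $R \ast G$ admits an $n$-preprojective cut if and only if $Z(G)$ contains a strictly junior element.
\end{Theo}

\begin{Cor}\label{Cor: dimension three}
For $n=3$, a cut exists if and only if some $z \in Z(G)$ does not have $1$ as an eigenvalue.
\end{Cor}

\begin{proof}
A strictly junior element does not have eigenvalue $1$. Conversely, let $z$ have eigenvalues $e^{2 \pi i a_j}$ with $0 < a_j < 1$. As $\det(z) = 1$, the sum of the $a_j$ is $1$ or $2$. In the second case the numbers $1 - a_j$ sum to $1$. So $z$ or $z^{-1}$ is strictly junior.
\end{proof}

\section{Types (A) to (L)}\label{Sec: types}
In this section $n = 3$, and we apply Corollary \ref{Cor: dimension three} to each type.

\subsection{Type (A)}
Note that $G$ is conjugate into $\SL_2(\C)$ exactly when it fixes a nonzero vector.

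\begin{Pro}\label{Pro: A}
A group $G$ of type (A) admits a cut if and only if it fixes no nonzero vector and $G \not\simeq C_2 \times C_2$.
\end{Pro}

\begin{proof}
If $G$ fixes a nonzero vector or $G \simeq C_2 \times C_2$, then every element has eigenvalue $1$. Conversely, suppose that every element has eigenvalue $1$ and that $G$ fixes no nonzero vector. Diagonalise $G$. It is the union of the three proper subgroups $G_j = \{ g \mid g(x_j) = x_j\}$. Each $G_j$ is non-trivial, since no group is a union of two proper subgroups. The product of non-trivial elements $\diag(1,s,s^{-1}) \in G_1$ and $\diag(t,1,t^{-1}) \in G_2$ must lie in $G_3$, so $st = 1$. Replacing the first element by its inverse gives $s = t = -1$. By symmetry every $G_j$ has order $2$, and $G \simeq C_2 \times C_2$.
\end{proof}

\subsection{Type (B)}
We regard $G$ as a subgroup of $\GL_2(\C)$ through $\rho$, and put $\delta = \det(\rho)$.

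\begin{Pro}\label{Pro: B}
A group $G$ of type (B) admits a cut if and only if $|Z(G)| \geq 3$.
\end{Pro}

\begin{proof}
By Schur's lemma, $Z(G)$ is the group of scalar matrices $\lambda I_2$ in $G$. Such a matrix acts on $V$ as $\diag(\lambda, \lambda, \lambda^{-2})$, which has eigenvalue $1$ exactly when $\lambda = \pm 1$.
\end{proof}

The rest of this subsection compares this with the statement in \cite{Dramburg}. It is not needed for our classification.

\begin{Exp}\label{Exp: semidihedral}
The matrices $a = \diag(\epsilon_8, \epsilon_8^3)$ and $b = \left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$ generate the semidihedral group $G$ of order $16$. The representation $\rho$ is not self-dual, since $\tr(a) = i \sqrt{2}$ is not real. The group is not isomorphic to a subgroup of $\SL_2(\C)$, since $b$ is a non-central involution. But $Z(G) = \{\pm I_2\}$, so there is no cut.

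This can be confirmed independently of our criterion. The quotient $G/Z(G)$ is dihedral of order $8$, so it has a unique irreducible representation $\varphi$ of dimension $2$. As $\delta$ is trivial on $Z(G)$, we have $\varphi \otimes \delta \simeq \varphi$. Thus $Q_G$ has a determinant loop, and it is shown in \cite[Section 4.3]{Dramburg} that such a loop excludes a cut.
\end{Exp}

To find all such groups, recall that the image $H = G/Z(G)$ of $G$ in $\PGL_2(\C)$ is dihedral of order $2m \geq 4$, or one of $A_4$, $S_4$ and $A_5$. For any such $H \leq \PGL_2(\C)$ and any linear character $\eta$ of $H$, put
\[ G(H, \eta) = \{ g \in \GL_2(\C) \mid \bar{g} \in H, \ \det(g) = \eta(\bar{g}) \}, \]
where $\bar g$ is the image of $g$. This is a group of type (B) with center $\{\pm I_2\}$.

\begin{Pro}\label{Pro: comparison}
Let $G$ be of type (B). If $\rho$ is self-dual or $G$ is isomorphic to a subgroup of $\SL_2(\C)$, then $|Z(G)| \leq 2$. The converse fails exactly for the groups $G(H, \eta)$ where
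\begin{enumerate}
    \item $H$ is dihedral of order $2m$ with $m \geq 4$ even, and $\eta$ is non-trivial on the cyclic subgroup of order $m$, or
    \item $H \simeq S_4$ and $\eta$ is the sign character.
\end{enumerate}
\end{Pro}

\begin{proof}
If $\rho$ is self-dual, then every scalar $\lambda$ in $G$ satisfies $\lambda = \lambda^{-1}$. A non-abelian finite subgroup of $\SL_2(\C)$ has its center in $\{\pm I_2\}$. This gives the first claim.

Now let $|Z(G)| \leq 2$. If $Z(G)$ is trivial, then $G \simeq H$ is dihedral, because $A_4$, $S_4$ and $A_5$ have no faithful representation of dimension $2$. So $\rho$ is self-dual. Otherwise $\delta$ descends to a character $\eta$ of $H$, and $G = G(H, \eta)$. If $\eta^3 = 1$, then $g \mapsto \delta(g) g$ embeds $G$ into $\SL_2(\C)$. If $H$ is dihedral and $\ker(\eta)$ is cyclic of index $2$, then $\rho$ has trace zero outside $\ker(\delta)$, so $\rho^\ast \simeq \rho \otimes \delta^{-1} \simeq \rho$.

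Only the pairs in (1) and (2) remain; put $m = 4$ in case (2). In both cases $G$ contains a conjugate of $i \cdot \diag(\epsilon_{2m}, \epsilon_{2m}^{-1})$, whose trace is not real. Also, $\eta$ takes the value $-1$ on an involution of $H$, and this lifts to a non-central involution of $G$. So $G$ has neither of the two properties.
\end{proof}

\begin{Rem}
Example \ref{Exp: semidihedral} is case (1) with $m = 4$, and case (2) is $\GL_2(\mathbb{F}_3)$. These cases affect two steps in \cite[Section 4.3]{Dramburg}. For dihedral $H$, it is claimed that all orbits of $\delta$ on the irreducible representations of dimension $2$ have equal size; in the example the sizes are $2$ and $1$. For $H \simeq S_4$, it is claimed that $\delta$ moves the irreducible representations of dimension $4$ unless $G$ is binary octahedral; the group $\GL_2(\mathbb{F}_3)$ has only one such representation.
\end{Rem}

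\subsection{Types (C) and (D)}
From here on $V$ is irreducible, so $Z(G) \leq \langle \epsilon_3 I_3 \rangle$. Hence a cut exists if and only if $\epsilon_3 I_3 \in G$.

\begin{Pro}\label{Pro: CD}
A group $G$ of type (C) or (D) admits a cut if and only if $9$ divides $|G|$.
\end{Pro}

\begin{proof}
Let $N$ be the subgroup of diagonal matrices. Then $G/N$ is a transitive subgroup of $S_3$, so $9 \mid |G|$ if and only if $3 \mid |N|$. The latter holds if $\epsilon_3 I_3 \in G$. Conversely, let $3 \mid |N|$. Conjugation by a lift of a $3$-cycle permutes the diagonal entries cyclically. This is an action of $C_3$ on the Sylow $3$-subgroup of $N$, so it has a non-trivial fixed point. Such a fixed point is a scalar matrix, and therefore generates $\langle \epsilon_3 I_3 \rangle$.
\end{proof}

\subsection{The exceptional cases}
These are read off from Section \ref{SSec: list}.

\begin{Pro}\label{Pro: exceptional}
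An exceptional group admits a cut if and only if its type is neither (H) nor (I).
\end{Pro}

\begin{proof}
In types (E), (F) and (G), the commutator of $\diag(1, \epsilon_3, \epsilon_3^2)$ with a cyclic permutation matrix is $\epsilon_3^{\pm 1} I_3$. Types (J), (K) and (L) also contain $\epsilon_3 I_3$. The groups of types (H) and (I) have trivial center.
\end{proof}

\section{Gradings that are not cuts}\label{Sec: general}
Theorems 6.1 and 6.2 of \cite{Dramburg} speak of preprojective structures, although only cuts are examined there. This section shows that the distinction does not affect existence, for any $n \geq 2$.

\begin{Theo}\label{Theo: general}
If an algebra $\Gamma$ that is Morita equivalent to $R \ast G$ has an $n$-preprojective grading, then $Z(G)$ contains a strictly junior element.
\end{Theo}

The equivalence identifies the center of $\Gamma$ with $S = R^G$. So $S$ has a locally finite grading, with $S_0 = \C$. Let $S_+$ be its positive part and $F(t)$ its Hilbert series, and put $\mm = (x_1, \ldots, x_n) \subseteq R$. We find $\xi$ as before, and then read off its trace from $F(t)$.

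\begin{Lem}\label{Lem: linearise}
After a $G$-equivariant translation of the coordinates, $S_+ = S \cap \mm$. Moreover, there is an endomorphism $\xi$ of $V$ commuting with $G$ which acts on $S$ as the Euler derivation of a grading with Hilbert series $F(t)$.
\end{Lem}

\begin{proof}
Write $A \simeq f M_k(\Gamma) f$ for an idempotent $f$, and let $D$ be the Euler derivation of $\Gamma$, applied entrywise. Then $a \mapsto f D(a) f$ is a derivation of $A$. It agrees with $D$ on $S$, since $f D(f) f = 0$. Restrict it to $R$, take the coefficient at the identity, and average over $G$. The result is a derivation $\theta$ of $R$ that commutes with $G$ and agrees with $D$ on $S$.

Let $\mathfrak{a} \subseteq \mm$ be the ideal generated by all $g(r) - r$ with $g \in G$ and $r \in R$. It is stable under $\theta$, so $\mathfrak{a} \cap S$ is a proper graded ideal of $S$ and lies in $S_+$. Averaging over $G$ shows that $R = S + \mathfrak{a}$. Hence $S_+ + \mathfrak{a}$ is a maximal ideal of $R$, stable under $G$ and $\theta$, which meets $S$ in $S_+$. Translating the corresponding $G$-fixed point to the origin, we may assume that this ideal is $\mm$.

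Now $\theta$ preserves the $\mm$-adic filtration. On the associated graded ring, which is $R$, it induces a derivation $\xi$ that preserves $V$ and commutes with $G$. The ideals $S \cap \mm^j$ are graded and have zero intersection. So the grading of $S$ passes to $\bigoplus_j (S \cap \mm^j)/(S \cap \mm^{j+1}) = S$ with the same Hilbert series, and $\xi$ is its Euler derivation.
\end{proof}

The first half of the next proof is the usual functional equation for Calabi-Yau algebras, see \cite{RR}.

\begin{Lem}\label{Lem: functional equation}
The series $F(t)$ is rational, and $F(t^{-1}) = (-1)^n\, t\, F(t)$.
\end{Lem}

\begin{proof}
Let $L_1, \ldots, L_r$ be the simple $\Gamma_0$-modules, with corresponding primitive idempotents $f_1, \ldots, f_r \in \Gamma_0$. Let $M_{ij}(t)$ be the Hilbert series of $f_i \Gamma f_j$. The terms $P_p$ in Definition \ref{Def: preprojective} are finite sums of bimodules $(\Gamma f_i \otimes f_j \Gamma)(-d)$. Let $N_{ij}(t)$ be the sum of $(-1)^p t^d$ over all these summands. Since $P_\bullet \otimes_\Gamma L_j$ resolves $L_j$, the matrices $M(t)$ and $N(t)$ are mutually inverse. The dual of $(\Gamma f_i \otimes f_j \Gamma)(-d)$ is $(\Gamma f_j \otimes f_i \Gamma)(d)$, so self-duality gives $N(t) = (-1)^n\, t\, N(t^{-1})^{\mathrm{T}}$. Hence every $M_{ii}(t)$ is rational and satisfies the claimed equation.

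It remains to find $i$ with $M_{ii} = F$. The graded algebra $\Gamma/S_+\Gamma$ is finite dimensional, so its simple modules are the $L_i$. They correspond to the simple $A/S_+A$-modules. These are the irreducible representations of $G$, because $\mm$ is nilpotent modulo $S_+ R$. Let $L_1$ correspond to the trivial representation, and let $X$ be the projective $A$-module corresponding to $\Gamma f_1$. The space $\Hom_\Gamma(\Gamma f_1, L_i)$ is $\C$ for $i = 1$ and zero otherwise, so $X/\mm X$ is the trivial representation. Thus $X$ is a projective $R$-module of rank one, and $\End_A(X) = \End_R(X)^G = S$. Therefore $s \mapsto s f_1$ is a graded isomorphism $S \to f_1 \Gamma f_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo: general}]
Take $\xi$ from Lemma \ref{Lem: linearise}. By Lemma \ref{Lem: exponential}, its eigenvalues are positive rational numbers and $z = \exp(2 \pi i \xi)$ lies in $Z(G)$. As $z$ has finite order, $\xi$ is diagonalisable. Molien's formula \cite{Stanley} reads
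\[ F(t) = \frac{1}{|G|} \sum_{g \in G} \frac{1}{\det(1 - g\, t^{\xi})}. \]
Since $\det(g) = 1$, we have $\det(1 - g\, t^{-\xi}) = (-1)^n t^{-\tr \xi} \det(1 - g^{-1} t^{\xi})$. It follows that $F(t^{-1}) = (-1)^n t^{\tr \xi} F(t)$. Lemma \ref{Lem: functional equation} now gives $\tr \xi = 1$, so $z$ is strictly junior.
\end{proof}

\section{The classification of \texorpdfstring{$3$-preprojective algebras $R \ast G$}{3-preprojective skew-group algebras}}\label{Sec: Classification}
We return to $n=3$ and assemble the results.

\begin{Theo}\label{Theo: classification}
For a finite group $G \leq \SL_3(\C)$, the following are equivalent.
\begin{enumerate}
    \item $R \ast G$ admits a $3$-preprojective cut.
    \item Some algebra Morita equivalent to $R \ast G$ has a $3$-preprojective grading.
    \item Some element of $Z(G)$ does not have $1$ as an eigenvalue.
    \item One of the following holds.
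    \begin{itemize}
        \item $G$ has type (A), is not conjugate into $\SL_2(\C)$, and $G \not\simeq C_2 \times C_2$.
        \item $G$ has type (B) and $|Z(G)| \geq 3$.
        \item $G$ has type (C) or (D) and $9$ divides $|G|$.
        \item $G$ has type (E), (F), (G), (J), (K) or (L).
    \end{itemize}
    \item $Q_G$ has no loops and $G \not\simeq C_2 \times C_2$.
\end{enumerate}
\end{Theo}

\begin{proof}
Conditions (1), (3) and (4) are equivalent by Corollary \ref{Cor: dimension three} and Propositions \ref{Pro: A}, \ref{Pro: B}, \ref{Pro: CD} and \ref{Pro: exceptional}. They are equivalent to (2) by Theorem \ref{Theo: general}. They imply (5) by Propositions \ref{Pro: construction} and \ref{Pro: A}.

Suppose that (4) fails and $G \not\simeq C_2 \times C_2$. We have to find a loop. The character $\sum_\chi \chi \overline{\chi}$ is the permutation character of $G$ acting on itself by conjugation. By Frobenius reciprocity, the number of loops is therefore $\sum_g \dim V^{C_G(g)}$, where $g$ runs over representatives of the conjugacy classes. So it suffices to find a centraliser that fixes a nonzero vector. In type (A), the group $G$ itself does.

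In type (B), the character $\delta$ descends to $H = G/Z(G)$, and its kernel contains a maximal cyclic subgroup of $H$. Indeed, in $A_4$, $S_4$ and $A_5$ we can take one of order $2$, $3$ and $5$, respectively. In a dihedral group we take the rotations, or, if $\delta$ is non-trivial on them, the subgroup generated by a reflection in the kernel. Let $g$ lift a generator of this subgroup. As $g$ is not scalar, $C_G(g)$ is diagonalisable, so its image in $H$ is cyclic and equals $\langle \bar{g} \rangle$. Thus $C_G(g)$ fixes the summand $\delta^{-1}$ of $V$.

In types (C), (D), (H) and (I), the center is trivial, and some element $g$ of order $3$ generates its own centraliser. In $A_5$ and $\PSL_2(\mathbb{F}_7)$, every element of order $3$ does. In types (C) and (D), a lift $g$ of a $3$-cycle does: it satisfies $g^3 = \det(g) I_3 = I_3$, the $3$-cycle generates its centraliser in $S_3$, and a diagonal matrix commuting with $g$ is scalar. Since $g$ is not scalar and has determinant $1$, its eigenvalues are $1, \epsilon_3, \epsilon_3^2$. So $C_G(g)$ fixes a nonzero vector.
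\end{proof}

A cut extends entrywise to $R \ast G$, as in the proof of Proposition \ref{Pro: necessity}, and the resulting graded Morita equivalence preserves Definition \ref{Def: preprojective}. The five conditions are therefore also equivalent to the existence of a $3$-preprojective grading on $R \ast G$ itself.

\begin{thebibliography}{99}

\bibitem{AIR} C. Amiot, O. Iyama and I. Reiten, \emph{Stable categories of Cohen-Macaulay modules and cluster categories}, Amer. J. Math. 137 (2015), 813--857.

\bibitem{BSW} R. Bocklandt, T. Schedler and M. Wemyss, \emph{Superpotentials and higher order derivations}, J. Pure Appl. Algebra 214 (2010), 1501--1522.

\bibitem{Dramburg} D. Dramburg, \emph{$2$-representation infinite algebras from non-abelian subgroups of $\SL_3$. Part II: Central extensions and exceptionals}, arXiv:2507.12923 (July 2025).

\bibitem{DG1} D. Dramburg and O. Gasanova, \emph{The $3$-preprojective algebras of type $\tilde{A}$}, arXiv:2401.10720.

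\bibitem{DG2} D. Dramburg and O. Gasanova, \emph{A classification of $n$-representation infinite algebras of type $\tilde{A}$}, arXiv:2409.06553.

\bibitem{DG3} D. Dramburg and O. Gasanova, \emph{$2$-representation infinite algebras from non-abelian subgroups of $\SL_3$. Part I: Extensions of abelian groups}, arXiv:2505.10683.

\bibitem{DS} D. Dramburg and M. H. Sand{\o}y, \emph{On compatibility of Koszul- and higher preprojective gradings}, arXiv:2411.13283.

\bibitem{Farinati} M. Farinati, \emph{Hochschild duality, localization, and smash products}, J. Algebra 284 (2005), 415--434.

\bibitem{Giovannini} S. Giovannini, \emph{Higher representation infinite algebras from McKay quivers of metacyclic groups}, Comm. Algebra 47 (2019); arXiv:1707.09261.

\bibitem{HIO} M. Herschend, O. Iyama and S. Oppermann, \emph{$n$-representation infinite algebras}, Adv. Math. 252 (2014), 292--342.

\bibitem{ItoReid} Y. Ito and M. Reid, \emph{The McKay correspondence for finite subgroups of $\SL(3,\C)$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.

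\bibitem{RR} M. L. Reyes and D. Rogalski, \emph{Growth of graded twisted Calabi-Yau algebras}, J. Algebra 539 (2019), 201--259.

\bibitem{Stanley} R. P. Stanley, \emph{Invariants of finite groups and their applications to combinatorics}, Bull. Amer. Math. Soc. (N.S.) 1 (1979), 475--511.

\bibitem{Thibault} L.-P. Thibault, \emph{Preprojective algebra structure on skew-group algebras}, Adv. Math. 365 (2020), 107033.

\bibitem{YauYu} S. S.-T. Yau and Y. Yu, \emph{Gorenstein quotient singularities in dimension three}, Mem. Amer. Math. Soc. 105 (1993), no. 505.

\end{thebibliography}

\end{document}
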